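\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I_H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}

\title[Masses of defocusing ground states]{The masses of defocusing ground states on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55 (35A15, 35R02, 03C64)}
\keywords{Nonlinear Schr\"odinger equation, metric graphs, energy ground states, mass threshold, o-minimality}

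\begin{document}

\begin{abstract}
We describe the set of masses for which the defocusing nonlinear Schr\"odinger energy on a noncompact metric graph has a ground state. For every power, and for all self-adjoint vertex conditions producing a negative eigenvalue, this set is a finite union of intervals. In the $L^2$-subcritical regime we determine exactly which sets occur. They may have any number of components, so there is no mass threshold in general. For every power we also classify the graphs on which the set is an interval for all vertex conditions. In the subcritical regime these are the trees with all degrees at most three. Finally, for $\delta$-type conditions we obtain a sharp threshold and uniqueness of the ground state on every graph.
\end{abstract}

\maketitle

\section{Introduction}

Nonlinear Schr\"odinger equations on metric graphs model waves in thin branched structures, and their standing waves have a large literature, surveyed in \cite{KNP}. Most of it concerns focusing nonlinearities. When the nonlinearity is repulsive, a localized state can only be held together by the vertices, and one wants to know which masses they can hold.

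We consider this question for the \textit{defocusing stationary equation}
\begin{equation}\label{nls}
Hu+\omega u+|u|^{p-1}u=0,\qquad p>1,
\end{equation}
on a noncompact metric graph $\G$. The \textit{Hamiltonian} $H$ is $-d^2/dx^2$ with arbitrary self-adjoint vertex conditions. We write $Q$ for its quadratic form, $\D$ for the form domain and $l_H$ for the bottom of its spectrum. The \textit{energy} and the ground state level are
\[
E(u)=\frac12Q(u)+\frac1{p+1}\|u\|_{p+1}^{p+1},\qquad
\tau_\mu=\inf\{E(u)\mid u\in\D,\ \|u\|_2=\mu\}.
\]
As in \cite{DGS}, we call $\|u\|_2$ the \textit{mass} of $u$. The minimizers for $\tau_\mu$ are the \textit{energy ground states} of mass $\mu$, and they form a set $\mathcal B_\mu$. Our subject is
\[
\I=\{\mu>0\mid \mathcal B_\mu\ne\emptyset\}.
\]

This problem was taken up by Durand-Simonnet and Shakarov \cite{DS}, and then by Durand-Simonnet, Galant and Shakarov \cite{DGS}. Assume that $l_H<0$. By \cite[Theorem 1.1]{DGS}, $\I$ contains an interval $(0,\mu_1]$ and, if $p<5$, is contained in an interval $(0,\mu_2]$. The masses between $\mu_1$ and $\mu_2$ are left open there, as are the large masses for $p\ge5$. In particular, it is not decided whether one can take $\mu_1=\mu_2$.

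Our first result describes $\I$ for general vertex conditions. In its statement, $\W$ is the space obtained from $\D$ by requiring $u\in L^{p+1}$ instead of $u\in L^2$. The energy always attains its minimum on $\W$. A single point counts as an interval.

\begin{theorem}\label{thmGeneral}
Let $\G$ be noncompact, $p>1$ and $l_H<0$. Then $\I$ is a finite union of intervals. Moreover:
\begin{enumerate}
\item If $p<5$, there are $n\ge1$ and $0<b_1<a_2\le b_2<\dots<a_n\le b_n<\infty$ such that
\begin{equation}\label{shape}
\I=(0,b_1]\cup[a_2,b_2]\cup\dots\cup[a_n,b_n].
\end{equation}
Conversely, for each $p\in(1,5)$, every set of this form is equal to $\I$ for some star graph and some real vertex condition with $l_H<0$.
\item If $p\ge5$ and some minimizer of $E$ on $\W$ vanishes on all half-lines, then $\I$ is bounded. If $p\ge5$ and there is no such minimizer, then $\I$ contains all large masses. Both cases occur.
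\end{enumerate}
\end{theorem}

Thus ground states can disappear and reappear any finite number of times as the mass grows, and for $p<5$ nothing more than \eqref{shape} can be said about $\I$ in general. The next result identifies the graphs on which such gaps are impossible. The answer does not depend on the lengths of the bounded edges.

\begin{theorem}\label{thmTrees}
Let $\G$ be noncompact and $p>1$. The following are equivalent.
\begin{enumerate}
\item The set $\I$ is an interval for all self-adjoint vertex conditions on $\G$ with $l_H<0$.
\item The graph $\G$ is a tree, and
\begin{itemize}
\item if $p<5$, every vertex has degree at most three;
\item if $p\ge5$, every vertex of degree at least four meets at most two bounded edges.
\end{itemize}
\end{enumerate}
In that case, if $E$ has minimizers on $\D$, they share one mass $\mu_*$ and $\I=(0,\mu_*]$. Otherwise $\I=(0,\infty)$.
\end{theorem}

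One may restrict the vertex conditions instead of the graph. For $\delta$-type conditions, \cite[Theorem 1.2]{DGS} gives existence for all masses when $p\ge5$, and a sharp threshold when $p<5$ and $\G$ has a single vertex. We remove the last restriction and add uniqueness.

\begin{theorem}\label{thmDelta}
Let $\G$ be any noncompact graph with $\delta$-type conditions, of arbitrary signs, such that $l_H<0$. For every $p>1$ and $\mu\in\I$, the ground state of mass $\mu$ is unique up to a constant phase. If $p<5$, then $\I=(0,\mu_*]$, where $\mu_*$ is the mass of the unique positive minimizer of $E$.
\end{theorem}

The thresholds come from convexity of the energy in the density $|u|^2$. A general vertex condition does not allow one to replace $u$ by $|u|$. However, the Hermitian $2\times2$ matrices form a space of dimension four, which leaves enough room to prescribe three densities at a vertex. The gaps come from broken symmetry. On a loop, or on three edges with a common vertex, the energy can have exactly two orbits of minimizers, which are complex conjugate. We couple a half-line to only one of them. That state then has lower energy than the other, but only once enough mass is available to build its tail.

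We close with a comparison with earlier work. For the line with one attractive $\delta$-interaction, the standing waves were found by Kaminaga and Ohta \cite{KO}. Star graphs with $\delta$ and $\delta'$ couplings are treated in \cite{DS}. Sharp thresholds for nonlinear point interactions on the line are obtained in \cite{BBDT}, and uniqueness for point interactions in dimensions two and three in \cite{FOR}. In the focusing case, ground states are known to be absent at intermediate masses in some examples with a potential \cite{AGS}. There the competitor is a soliton escaping to infinity, which has no counterpart here.

Several tools are borrowed. Convexity in the density is classical, see \cite{BBL}, and its failure for complex Hamiltonians is familiar from rotating Bose gases \cite{Sei}. The matrix argument in Lemma \ref{lemTree} is the rank reduction of semidefinite programming \cite{Bar,Pat,HZ}. The finiteness statement rests on the o-minimal structures of \cite{DM,KRS}. Section \ref{secGeneral} largely reorganizes arguments from \cite{DGS}.

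Two questions are not settled here. For $p\ge5$ we do not determine which finite unions of intervals occur. Also, the counterexamples for Theorem \ref{thmTrees} use non-real couplings, and we do not give the corresponding classification for real vertex conditions.

Section \ref{secPrel} fixes the setting. In Section \ref{secEGS} we prove Theorems \ref{thmDelta} and \ref{thmTrees}. Section \ref{secSets} contains the finiteness argument and the construction of star graphs, which complete the proof of Theorem \ref{thmGeneral}.

\section{Preliminaries}\label{secPrel}

\subsection{Metric graphs}

All graphs are connected and have finitely many vertices and edges. An edge is a bounded interval or a half-line, and the graph is noncompact if it has a half-line. Loops and parallel edges are allowed and count as cycles. A \textit{tree} is a graph without cycles. A \textit{star graph} consists of half-lines attached to one vertex.

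We denote by $J_v$ the set of edge ends at a vertex $v$, and by $d_v=|J_v|$ its degree. Functions are complex valued, and function spaces are defined edge by edge. The vertex values of $u$ at $v$ form the vector $u(v)=(u_e(v))_{e\in J_v}\in\C^{d_v}$. Throughout,
\[
k=\frac{p+1}2>1,\qquad q=\frac{p+3}2>2,
\]
so that $p<5$ is equivalent to $q<4$.

\subsection{Hamiltonian operator}

By \cite[Section 1.4]{BK}, self-adjoint vertex conditions amount to the choice, at each vertex, of a subspace $L_v\subseteq\C^{d_v}$ and a Hermitian quadratic form $\Lambda_v$ on $L_v$. Then
\[
\D=\{u\in H^1(\G)\mid u(v)\in L_v\text{ for all }v\},\qquad
Q(u)=\|u'\|_2^2+\sum_v\Lambda_v(u(v)).
\]
The condition at $v$ is \textit{real} if $L_v$ and $\Lambda_v$ are invariant under complex conjugation. It is of \textit{$\delta$-type} if $L_v=\C(1,\dots,1)$.

Let $\W$ be the space of $u\in L^{p+1}(\G)$ with $u'\in L^2(\G)$ and $u(v)\in L_v$ for all $v$. It embeds in $L^\infty(\G)$, compactly supported functions are dense in it, and $\D=\W\cap L^2(\G)$. The trace inequality on a bounded neighbourhood of the vertices, followed by the H\"older and Young inequalities, gives
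\begin{equation}\label{coer}
E(u)\ge\frac14\|u'\|_2^2+\frac1{2(p+1)}\|u\|_{p+1}^{p+1}-C,\qquad u\in\W.
\end{equation}
A bounded sequence in $\W$ has a subsequence converging weakly and locally uniformly. Along it, both $E$ and the mass (possibly infinite) are lower semicontinuous. Hence
\[
\tau_{\min}:=\inf_{\D}E=\min_{\W}E.
\]

\subsection{Properties of solutions}

Let $\omega\ge0$. On a single edge, the functional
\begin{equation}\label{edge}
\int\Big(\frac12|u'|^2+\frac\omega2|u|^2+\frac1{p+1}|u|^{p+1}\Big)dx
\end{equation}
is strictly convex. So, for given endpoint values, the equation $u''=\omega u+|u|^{p-1}u$ has exactly one solution for which \eqref{edge} is finite, and this solution is the minimizer.

On a half-line with $u(0)=z$, it has constant phase, and its modulus $\phi$ solves $\phi'=-\phi\sqrt{\omega+\phi^{p-1}/k}$. In particular,
\begin{equation}\label{decay}
|u(x)|\le\min\{|z|,\,C_px^{-2/(p-1)}\}.
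\end{equation}
The value of \eqref{edge} and the squared mass of this solution are
\[
T_\omega(z)=\int_0^{|z|}r\sqrt{\omega+r^{p-1}/k}\,dr,\qquad
M_\omega(z)=\int_0^{|z|}\frac{r\,dr}{\sqrt{\omega+r^{p-1}/k}}.
\]
The function $T_\omega$ is convex on $\C$, with gradient $-u'(0)$. For $z\ne0$ we have
\begin{equation}\label{tail}
T_0(z)=c_1|z|^q,\qquad
M_0(z)=\begin{cases}c_2|z|^{4-q}&\text{if }p<5,\\ \infty&\text{if }p\ge5,\end{cases}
\end{equation}
where $c_1,c_2>0$ depend only on $p$. We write $E_+$ for the functional \eqref{edge} on a half-line with $\omega=0$.

\section{Energy ground states}\label{secEGS}

From now on $\G$ is noncompact. Whenever $H$ is given, we assume that $l_H<0$.

\subsection{General case}\label{secGeneral}

We first relax the mass constraint. Let $\mathcal R_\mu$ be the set of minimizers of $E$ on $\{u\in\D\mid\|u\|_2\le\mu\}$. We call its elements \textit{relaxed minimizers}.

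\begin{lemma}\label{lemRelax}
For every $\mu>0$, the set $\mathcal R_\mu$ is nonempty and its elements have energy $\tau_\mu<0$. In particular, $\tau_\mu$ is nonincreasing, it tends to $\tau_{\min}$ as $\mu\to\infty$, and $\mathcal B_\mu=\{u\in\mathcal R_\mu\mid\|u\|_2=\mu\}$.

Every $u\in\mathcal R_\mu$ solves \eqref{nls} with some $\omega\ge0$. If $\omega>0$, then $\|u\|_2=\mu$ and $\tau_\nu<\tau_\mu$ for all $\nu>\mu$.
\end{lemma}

\begin{proof}
Existence follows from \eqref{coer} and lower semicontinuity. The minimum is negative, since $E(t\phi)<0$ when $Q(\phi)<0$ and $t>0$ is small. A compactly supported function of mass less than $\mu$ can be completed to mass $\mu$ by a wide, flat bump far out on a half-line, at an arbitrarily small cost in energy. By truncation, the relaxed minimum is therefore $\tau_\mu$.

If $\|u\|_2<\mu$, then $u$ is a free critical point and $\omega=0$. Otherwise $u$ solves \eqref{nls} with a Lagrange multiplier $\omega$, and $\frac d{dt}E(tu)|_{t=1}=-\omega\mu^2$. Comparison with $t<1$ gives $\omega\ge0$. Comparison with $t>1$ gives the last assertion.
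\end{proof}

\begin{proposition}\label{prpEnds}
The set $\I$ contains all small masses. It is bounded if $E$ has a minimizer on $\D$, and it contains all large masses otherwise. If $p<5$, it is bounded and closed in $(0,\infty)$.
\end{proposition}

\begin{proof}
If $u\in\D$ solves \eqref{nls} with $\omega=0$, then $Q(u)=-\|u\|_{p+1}^{p+1}$, so
\begin{equation}\label{zero}
0\ge E(u)=\frac{p-1}{2(p+1)}Q(u)\ge\frac{p-1}{2(p+1)}\,l_H\|u\|_2^2.
\end{equation}
Choose $\phi$ of mass one with $Q(\phi)<\frac{p-1}{p+1}l_H$. For small $\mu$ we get $\tau_\mu\le E(\mu\phi)<\frac{p-1}{2(p+1)}l_H\mu^2$. The elements of $\mathcal R_\mu$ then have $\omega>0$, and $\mu\in\I$.

By \eqref{zero} and \eqref{coer}, the solutions in $\D$ with $\omega=0$ are uniformly bounded. By \eqref{tail}, their masses are at most some constant $\bar\mu$; for $p\ge5$ they vanish on the half-lines. If $E$ has a minimizer on $\D$, a ground state of mass $\mu>\bar\mu$ would be another one, which is impossible. If it has none, then $\tau_\mu<\tau_{\bar\mu}$ for large $\mu$. The elements of $\mathcal R_\mu$ then have mass above $\bar\mu$, so $\omega>0$ and $\mu\in\I$.

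Let $p<5$. By \eqref{tail}, the minimizers on $\W$ lie in $\D$, so $\I$ is bounded. Let $u_n\in\mathcal B_{\mu_n}$ with $\mu_n\to\mu>0$. A subsequence converges weakly in $\W$ to some $u$, and also in $L^2$, by \eqref{decay} and dominated convergence. For any $w$ of mass $\mu$ we have $E(u)\le\liminf E(u_n)\le\lim E(\mu_nw/\mu)=E(w)$. Hence $u\in\mathcal B_\mu$.
\end{proof}

\subsection{Delta type vertex conditions and trees}

\begin{definition}
Two functions $u,w\in\D$ \textit{can be mixed} if, for every $t\in(0,1)$, there is $y\in\D$ with
\[
|y|=\varrho:=\sqrt{(1-t)|u|^2+t|w|^2},\qquad Q(y)\le(1-t)Q(u)+tQ(w).
\]
\end{definition}

Since $s\mapsto s^k$ is strictly convex, such a $y$ satisfies
\begin{equation}\label{mix}
E(y)\le(1-t)E(u)+tE(w),\quad\text{with strict inequality unless }|u|=|w|.
\end{equation}
Note that $\varrho$ is the Euclidean norm of $(\sqrt{1-t}\,u,\sqrt t\,w)$. So it lies in $H^1$ on each edge, and
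\begin{equation}\label{kin}
|\varrho'|^2\le(1-t)|u'|^2+t|w'|^2.
\end{equation}

\begin{lemma}\label{lemThreshold}
Assume that every solution $u\in\D$ of \eqref{nls} with $\omega=0$ can be mixed with every $w\in\D$. Then every $u\in\mathcal R_\mu$ with $\|u\|_2<\mu$ minimizes $E$ on $\D$. If $E$ has minimizers on $\D$, they have the same modulus, hence the same mass $\mu_*$, and $\I=(0,\mu_*]$. Otherwise $\I=(0,\infty)$. In both cases $\tau_\mu$ is strictly decreasing on $\I$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal R_\mu$ with $\|u\|_2<\mu$, and let $w\in\D$. By Lemma \ref{lemRelax} they can be mixed. For small $t$ the function $y$ has mass at most $\mu$, so $E(y)\ge E(u)$. By \eqref{mix}, $E(w)\ge E(u)$, with equality only if $|w|=|u|$.

A minimizer $u_*$ on $\D$ belongs to $\mathcal R_\mu$ for all $\mu>\mu_*:=\|u_*\|_2$. So all minimizers have modulus $|u_*|$, and $\mathcal B_\mu=\emptyset$ for these $\mu$. For $\mu\le\mu_*$, or for all $\mu$ if there is no minimizer, the first paragraph gives $\mathcal R_\mu=\mathcal B_\mu$. This yields both existence and strict monotonicity.
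\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDelta}]
Any two functions can be mixed, with $y=\varrho$. Indeed, $\varrho$ is continuous, the vertex terms are linear in the density, and \eqref{kin} holds. By \eqref{mix}, two ground states of the same mass have the same modulus.

We recall from \cite{DGS} why a ground state $u$ is positive up to a phase. The function $|u|$ is also a ground state, so it solves \eqref{nls}. At a zero of $|u|$ the outgoing derivatives would be nonnegative with sum zero. They would all vanish, and uniqueness for the ODE and connectedness would give $u=0$. So $|u|>0$, and $\|u'\|_2=\||u|'\|_2$ forces the phase to be constant.

For $p<5$, $E$ has a minimizer on $\D$ by \eqref{tail}, and Lemma \ref{lemThreshold} concludes.
\end{proof}

For general vertex conditions, the phases of $y$ must be chosen with care.

\begin{lemma}\label{lemTree}
Let $\G$ be a tree and $u,w\in\D$. Assume that at each vertex $v$ the Hermitian forms
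\[
A_e(\xi)=|\xi_1u_e(v)+\xi_2w_e(v)|^2,\qquad \xi\in\C^2,\quad e\in J_v,
\]
span a real vector space of dimension at most three. Then $u$ and $w$ can be mixed.
\end{lemma}

\begin{proof}
Fix $t$ and $v$. Put $B(\xi)=\Lambda_v(\xi_1u(v)+\xi_2w(v))$ and $\gamma=\operatorname{diag}(1-t,t)$, and identify forms with Hermitian matrices. By counting dimensions, there is a Hermitian $Y\ne0$ with $\tr(A_eY)=0$ for all $e\in J_v$.

If $Y$ is indefinite, we choose its sign so that $\tr(BY)\le0$. If $Y$ is semidefinite, we take $Y\le0$. In that case every $A_e$ vanishes on the range of $Y$. Hence $\xi_1u(v)+\xi_2w(v)=0$ there, and $\tr(BY)=0$. In both cases $Y$ has a negative eigenvalue. So there is a largest $s>0$ with $\gamma+sY\ge0$, and this singular matrix can be written as $\xi\xi^*$. The vector $\zeta^v=\xi_1u(v)+\xi_2w(v)\in L_v$ satisfies
\[
|\zeta^v_e|^2=\tr(A_e\gamma)=\varrho_e(v)^2,\qquad
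\Lambda_v(\zeta^v)\le\tr(B\gamma)=(1-t)\Lambda_v(u(v))+t\Lambda_v(w(v)).
\]
These properties persist when $\zeta^v$ is multiplied by a unimodular constant. Since $\G$ is a tree, we can choose these constants one after another, moving away from a root, so that each edge $e$ has a phase $\theta_e$ with $\zeta^v_e=e^{i\theta_e}\varrho_e(v)$ at each of its ends. By \eqref{kin}, the function $y=(e^{i\theta_e}\varrho_e)_e$ has the required properties.
\end{proof}

\subsection{Gaps}

We now treat the graphs excluded in Theorem \ref{thmTrees}.

\begin{proposition}\label{prpGap}
Assume that $\G$ does not satisfy condition (2) of Theorem \ref{thmTrees}. Then there are vertex conditions with $l_H<0$ and masses $\nu_0<\nu_1<\nu_2$ such that $\nu_0,\nu_2\in\I$ and $(\nu_0,\nu_1]\cap\I=\emptyset$.
\end{proposition}

\begin{proof}
\textit{Step 1: Reduction to two graphs.}
If $\G$ has a cycle $K$, take a simple path to infinity that meets $K$ only at its starting vertex $v$. If $\G$ is a tree, take a vertex $v$ violating (2), a simple path from $v$ to infinity, and the union $K$ of three other edges at $v$. For $p\ge5$ these three edges can be taken bounded. Indeed, if $v$ carries a half-line we use it as the path, and otherwise all edges at $v$ are bounded.

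At the vertices other than $v$, we join consecutive edges of the cycle and of the path by continuity, with zero vertex form. We keep free the ends of $K$ and of the path at $v$, and impose the Dirichlet condition at every remaining edge end. The unused edges are then decoupled. Relaxed minimizers vanish on them, since a nonzero component there adds both mass and energy.

We may thus assume that $\G$ is $K$ with one half-line attached at $v$. Here $K$ is either a loop, or a tripod with Dirichlet conditions at its outer ends. The tripod can contain half-lines only if $p<5$.

\step2{The vertex condition}
Let $\Phi=(1,i)$ for the loop and $\Phi=(1,e^{2\pi i/3},e^{4\pi i/3})$ for the tripod. Let $\varphi\in H^1(K)$ solve $\varphi''=|\varphi|^{p-1}\varphi$ with values $\Phi$ at $v$ and zero at the outer ends. Put
\[
\nu_0=\|\varphi\|_2,\qquad P(f)=\int_K\big(|f'|^2+|\varphi|^{p-1}|f|^2\big).
\]
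The vectors $\Phi$ and $\bar\Phi$ are linearly independent. For $\eps>0$ and $\kappa\ge0$ we define
\[
L_v=\{(\alpha\Phi+\beta\bar\Phi,\ \eps\alpha)\mid\alpha,\beta\in\C\},\qquad
\Lambda_v=-P(\alpha\varphi+\beta\bar\varphi)-2\kappa|\alpha|^2,
\]
where the last entry belongs to the attached half-line. We denote the energy by $E_\kappa$.

An element of $\W$ is a pair $u=(f,w)$ with $w(0)=\eps\alpha$ and $f=\alpha\varphi+\beta\bar\varphi+r$, where $r$ vanishes at all edge ends of $K$. Both $\varphi$ and $\bar\varphi$ solve $f''=|\varphi|^{p-1}f$, so $P(f)=P(\alpha\varphi+\beta\bar\varphi)+P(r)$. Therefore
\begin{equation}\label{ident}
E_\kappa(u)=E_*+D(f)+E_+(w)-\kappa|\alpha|^2,
\end{equation}
where $E_*=-\frac{p-1}{2(p+1)}\|\varphi\|_{p+1}^{p+1}<0$ and
\[
D(f)=\frac12P(r)+\frac1{2k}\int_K\Big(|f|^{2k}-|\varphi|^{2k}-k|\varphi|^{2k-2}\big(|f|^2-|\varphi|^2\big)\Big).
\]
The last integrand is nonnegative by convexity. The function $u_0=(\bar\varphi,0)$ has mass $\nu_0$ and energy $E_*$. In particular, $l_H<0$.

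\step3{Functions of low energy}
Put $\eta=c_1\eps^q$. Assume that $\eta\le1$, $0\le\kappa\le2\eta$ and $E_\kappa(u)\le E_*$. In what follows, constants do not depend on $\eps$, $\kappa$ or $u$. By \eqref{ident} and \eqref{tail},
\begin{equation}\label{upper}
D(f)\le\kappa|\alpha|^2-E_+(w)\le\kappa|\alpha|^2-\eta|\alpha|^q.
\end{equation}
The expression $E_*+D(f)-2|\alpha|^2\le E_*$ is the energy of $f$ on $K$ for a fixed vertex condition. So \eqref{coer} bounds $\|f\|_\infty$, $\alpha$ and $\beta$. We claim that
\begin{equation}\label{rigid}
\big||\alpha|^2+|\beta|^2-1\big|+|\alpha\beta|+\|r'\|_2\le C\sqrt{D(f)}.
\end{equation}

There is a finite union $J\subseteq K$ of compact intervals on which $\varphi\ne0$ and $\varphi^2/|\varphi|^2$ takes at least three values. For the tripod, take three short intervals at $v$. For the loop, take $J=K$. In that case $\re\varphi$ and $\im\varphi$ are independent solutions of a real linear equation. Their Wronskian is a nonzero constant, so $\varphi$ does not vanish and its argument is strictly monotone.

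A line meets the unit circle at most twice, so $|\varphi|^2$, $\re\varphi^2$ and $\im\varphi^2$ are linearly independent on $J$. On $J$, the integrand in $D(f)$ is at least $c(|f|^2-|\varphi|^2)^2$, and
\[
|f|^2-|\varphi|^2=(|\alpha|^2+|\beta|^2-1)|\varphi|^2+2\re(\alpha\bar\beta\varphi^2)+O(\|r'\|_2).
\]
Together with $\|r'\|_2^2\le2D(f)$, this proves \eqref{rigid}.

Suppose that $|\alpha|<1/2$ and that $\eps$ is small. Since $D(f)\le2\eta|\alpha|^2$, \eqref{rigid} gives first $|\beta|\ge1/2$ and then $|\alpha|\le C\sqrt\eta\,|\alpha|$. Hence $\alpha=0$. Then \eqref{upper} and \eqref{rigid} give $w=0$, $r=0$ and $|\beta|=1$. We have shown that
\begin{equation}\label{alt}
E_\kappa(u)\le E_*\quad\Longrightarrow\quad u\in S^1u_0\ \text{ or }\ |\alpha|\ge1/2.
\end{equation}

\step4{The critical coupling}
Let $\kappa_*$ be the largest $\kappa\ge0$ such that $E_\kappa\ge E_*$ on $\W$. It exists and is at most $\eta$. Indeed, $E_0\ge E_*$, while $\varphi$ with the minimizing tail has energy $E_*+\eta-\kappa$. We claim that, for small $\eps$,
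\begin{equation}\label{heavy}
u\in\W,\quad E_{\kappa_*}(u)\le E_*,\quad|\alpha|\ge1/2\qquad\Longrightarrow\qquad\|u\|_2>\nu_0.
\end{equation}
Such a $u$ minimizes $E_{\kappa_*}$, so \eqref{tail} applies on each half-line. If $p\ge5$, then $\|w\|_2=\infty$ and the claim holds.

Let $p<5$. By \eqref{rigid}, $\big||\alpha|-1\big|+|\beta|+\|r'\|_2\le C\sqrt{D(f)}$. By \eqref{upper},
\[
D(f)\le\eta(|\alpha|^2-|\alpha|^q)\le C\eta\sqrt{D(f)},
\]
so $\sqrt{D(f)}\le C\eta$. Thus $|f|=|\varphi|+O(\eta)$ on the bounded edges of $K$ and at $v$. Using \eqref{tail} on the half-lines, we get
\[
\|u\|_2^2\ge\nu_0^2-C\eps^q+c_2(\eps/2)^{4-q}.
\]
Since $4-q<q$, this proves \eqref{heavy}. We now fix $\eps$.

\step5{Conclusion}
There are $\kappa\in(\kappa_*,2\eta]$ and $\nu_1>\nu_0$ such that every $u$ with $E_\kappa(u)\le E_*$ and $|\alpha|\ge1/2$ has mass above $\nu_1$. Otherwise we could let $\kappa\downarrow\kappa_*$ and $\nu_1\downarrow\nu_0$, and a weak limit of counterexamples would contradict \eqref{heavy}.

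For this $\kappa$, \eqref{alt} gives $\mathcal R_\mu=S^1u_0$ for all $\mu\in[\nu_0,\nu_1]$. So $\nu_0\in\I$ and $(\nu_0,\nu_1]\cap\I=\emptyset$. On the other hand, $\tau_{\min}<E_*$ because $\kappa>\kappa_*$. For large $\mu$, an element of $\mathcal R_\mu$ therefore has energy below $E_*$. It is a ground state for its own mass $\nu_2$, and $\nu_2>\nu_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTrees}]
Proposition \ref{prpGap} shows that (1) implies (2). Assume (2), let $u\in\D$ solve \eqref{nls} with $\omega=0$, and let $w\in\D$. The hypothesis of Lemma \ref{lemTree} is clear at vertices of degree at most three. If there is a vertex of higher degree, then $p\ge5$, so $u$ vanishes on the half-lines. The forms $A_e$ of the half-lines at that vertex are all multiples of $|\xi_2|^2$, and there are at most two other forms. Hence $u$ and $w$ can be mixed. Lemma \ref{lemThreshold} gives (1) and the last assertion.
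\end{proof}

\section{The set of masses}\label{secSets}

\subsection{Finitely many intervals}

An \textit{o-minimal structure} is a family of subsets of the spaces $\R^n$, called \textit{definable}, which contains the semialgebraic sets and is stable under Boolean operations, products and projections. In addition, every definable subset of $\R$ must be a finite union of intervals. A function is definable if its graph is. Compositions, limits and derivatives of definable functions are definable, and a definable set has finitely many connected components \cite{vdD}.

We use the structure $\R_{\mathrm{an},\exp}$ of \cite{DM} when $p$ is rational, and the structure $\R_{\mathcal Q}$ of \cite{KRS} when $p$ is irrational. Both are o-minimal. Both define the real powers and the restrictions of analytic functions to compact boxes. We also need the following fact about $\R_{\mathcal Q}$.

\begin{itemize}
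\item[(Q)] Let $\Omega=\{X\mid 0<|X|<c\,e^{-C\sqrt{|\arg X|}}\}$, with $c,C>0$, be a domain in the Riemann surface of the logarithm, and let $\Delta$ be a disc centred at $0$. Let $f$ be holomorphic on $\Omega\times\Delta$ and real for real arguments. Assume that there are exponents $0\le\gamma_1<\gamma_2<\dots\to\infty$ and holomorphic functions $f_n$ on $\Delta$ such that, for every $\gamma>0$,
\[
f(X,Y)-\sum_{\gamma_n\le\gamma}f_n(Y)X^{\gamma_n}=o(|X|^\gamma)\qquad\text{as }|X|\to0\text{ in }\Omega,
\]
uniformly in $Y$. Then $f$ is definable on $(0,\delta]\times[-\delta,\delta]$ for some $\delta>0$.
\end{itemize}

Indeed, the quotients $X^{-\gamma}(f-\sum_{\gamma_n<\gamma}f_nX^{\gamma_n})$ have expansions of the same kind. So $f$ belongs to the class of \cite[Definition 7.1]{KRS} with one non-analytic and one analytic variable, and the functions in that class are definable by \cite[Section 7]{KRS}.

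The nonlinearity need not be analytic at $u=0$. The next lemma handles the integrals that describe a solution passing close to this point.

\begin{lemma}\label{lemInt}
For $b=\pm1/2$ and some $\delta>0$, the function
\[
\Psi_b(X,Y)=X\int_X^1\sigma^{b-1}\Big(1-\frac X{4\sigma}+Y\sigma^k\Big)^{-1/2}d\sigma
\]
is definable on $(0,1]\times[0,\delta]$.
\end{lemma}

\begin{proof}
The function is analytic for $X$ away from $0$, so only small $X$ matter. Write $(1-x/4+y)^{-1/2}=\sum g_{jl}x^jy^l$. Cauchy's estimates give $|g_{jl}|\le2\cdot2^{-j}4^l$. With $s_j=1+j$ and $t_l=1+b+lk$, termwise integration yields
\[
\Psi_b(X,Y)=\sum_{j,l\ge0}g_{jl}\,Y^l\,\frac{X^{s_j}-X^{t_l}}{t_l-s_j},
\]
where the quotient means $-X^{s_j}\log X$ if $t_l=s_j$.

If $k$ is rational, the nonzero denominators are bounded away from zero. Then
\[
\Psi_b=XF_1(X,Y)+X^{1+b}F_2(YX^k)+X\log X\,F_3(X,Y)
\]
with convergent power series $F_1,F_2,F_3$, and this is definable in $\R_{\mathrm{an},\exp}$.

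If $k$ is irrational, no denominator vanishes. For $|X|<1$ on the Riemann surface of the logarithm, each quotient is bounded by $|\log X|\,|X|^{\min(s_j,t_l)}$. So the series is holomorphic for $|X|<1$ and $|Y|<1/8$.

Fix $\gamma>0$, and let $\gamma'$ be the least of the exponents $s_j,t_l$ that exceed $\gamma$. The terms with $\min(s_j,t_l)>\gamma$ add up to $O(|\log X|\,|X|^{\gamma'})$. This is $o(|X|^\gamma)$ in $\Omega$, where $|\arg X|=O(\log^2|X|)$. In the other terms, $j$ or $l$ lies in a finite set, so the denominators are bounded away from zero and the two powers can be summed separately. These terms give
\[
\sum_{s_j\le\gamma}X^{s_j}\sum_l\frac{g_{jl}Y^l}{t_l-s_j}
-\sum_{t_l\le\gamma}X^{t_l}\sum_j\frac{g_{jl}Y^l}{t_l-s_j}+O(|X|^{\gamma'}).
\]
Hence (Q) applies.
\end{proof}

\begin{lemma}\label{lemEdge}
On a bounded edge, the minimum of \eqref{edge} with $\omega=0$, as a function of the two endpoint values, is definable on every ball of $\C^2$.
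\end{lemma}

\begin{proof}
Let $\Pi(\xi,x)=(u(x),u'(x))$ be the flow of $u''=|u|^{p-1}u$, where $\xi=(u(0),u'(0))\in\C^2$. The equation is invariant under $u\mapsto\lambda u(\lambda^{k-1}\cdot)$ for $\lambda>0$. It conserves $\im(\bar uu')$ and $h=|u'|^2-|u|^{2k}/k$, and it implies $(|u|^2)''\ge2|u'|^2$.

\step1{Passing close to zero}
For real $A$, let $U_A$ be the solution with data $(A,i)$. We show that $U_A(x)$ is definable near $(A,x)=(0,0)$. By continuity and the symmetries $U_{-A}=-\overline{U_A}$ and $U_A(-x)=\overline{U_A(x)}$, we may assume that $A>0$ and $x\ge0$.

The function $V(y)=U_A(Ay)/A$ solves $V''=A^{p+1}|V|^{p-1}V$ with data $(1,i)$. For $0\le y\le2$ it stays close to $1+iy\ne0$, so it is analytic in $(y,A^{p+1})$. This settles the range $x\le2A$.

Write $U_A=\sqrt\rho\,e^{i\vartheta}$. For $x>0$ the conservation laws give
\[
\rho'=2\sqrt{\rho(h+\rho^k/k)-A^2},\qquad\vartheta'=A/\rho,\qquad h=1-A^{2k}/k.
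\]
The value $\rho_1=4A^2/h$ is reached at a point $x_1<2A$. For $x\ge x_1$ we obtain
\[
x-x_1=\frac{I_{1/2}}{2\sqrt h},\qquad
\vartheta(x)-\vartheta(x_1)=\frac{A\,I_{-1/2}}{2\sqrt h},
\]
where
\[
I_b=\int_{\rho_1}^\rho s^{b-1}\Big(1-\frac{\rho_1}{4s}+\frac{s^k}{kh}\Big)^{-1/2}ds
=\frac{\rho^{b+1}}{\rho_1}\,\Psi_b\Big(\frac{\rho_1}\rho,\frac{\rho^k}{kh}\Big).
\]
The angle is bounded, since $I_{-1/2}\le C\rho_1^{-1/2}$. Lemma \ref{lemInt} now shows that the graph of $U_A(x)$ is definable.

\step2{The flow for short times}
We show that $\Pi$ is definable near each point $(\xi^0,0)$. If $\xi^0_1\ne0$, it is analytic there.

If $\xi_1^0=0\ne\xi_2^0$, then for data near $\xi^0$ the function $|u|^2$ has a critical point $x_0$ near $0$. There $\re(\bar uu')=0$, so $u(x)=\lambda\zeta U_A(\lambda^{k-1}(x-x_0))$ with $|\zeta|=1$, $\lambda^k=|u'(x_0)|$ and $A$ small. Step 1 applies.

Finally, for small $\xi\ne0$ we use the scaling with $\lambda=\max(|\xi_1|,|\xi_2|^{1/k})$. It moves the data to the compact set $\max(|\xi_1|,|\xi_2|)=1$, and it replaces the time $x$ by the shorter time $\lambda^{k-1}x$. This compact set is covered by finitely many of the neighbourhoods already treated.

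\step3{The boundary value problem}
Let the edge be $[0,\ell]$, and let the endpoint values range over a ball. Since $|u|^2$ is convex, the solutions are uniformly bounded, and then so are $u''$ and $u'$. By Step 2 and compactness, the flow over $[0,\ell]$ of all these solutions is a composition of a fixed number of definable maps. So $u'(0)$ and $u'(\ell)$ are definable functions of $u(0)$ and $u(\ell)$. The energy is then determined by
\[
\|u'\|_2^2+\|u\|_{p+1}^{p+1}=\big[\re(\bar uu')\big]_0^\ell,\qquad
\|u'\|_2^2-\frac1k\|u\|_{p+1}^{p+1}=h\ell.\qedhere
\]
\end{proof}

\begin{proposition}\label{prpFinite}
For every $p>1$, the set $\I$ is a finite union of intervals.
\end{proposition}

\begin{proof}
Let $Z=\bigoplus_vL_v$ if $p<5$. If $p\ge5$, let $Z$ be the subspace where the entries of all half-lines vanish. For $z\in Z$, let $u_z\in\D$ have vertex values $z$ and solve $u''=|u|^{p-1}u$ on every edge. The functions $F(z)=E(u_z)$ and $z\mapsto\|u_z\|_2$ are continuous. The set $\{F\le0\}$ is bounded by \eqref{coer}. By Lemma \ref{lemEdge} and \eqref{tail}, $F$ is definable on balls.

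Let $\mathcal C$ be the set of negative local minimum values of $F$. It is definable. It is also countable, since each of its elements is the minimum of $F$ over a member of a countable base of open sets. Hence $\mathcal C$ is finite.

If $\mu\notin\I$, an element of $\mathcal R_\mu$ has mass less than $\mu$ and frequency zero. So it is $u_z$ for a local minimizer $z$ of $F$, and $\tau_\mu\in\mathcal C$. The complement of $\I$ is therefore contained in the finitely many intervals $\{\mu\mid\tau_\mu=c\}$, $c\in\mathcal C$.

In the interior of such an interval, ground states have frequency zero by Lemma \ref{lemRelax}. So there $\I$ coincides with $\{\|u_z\|_2\mid F(z)=c\}$. This is a finite union of intervals, because $F^{-1}(c)$ has finitely many connected components.
\end{proof}

\subsection{Star graphs with a prescribed set of masses}

We use two kinds of half-lines. A fixed group, the \textit{core}, forces a state of low energy onto one of finitely many branches. Large, weakly coupled groups, the \textit{reservoirs}, carry almost all the mass and almost no energy.

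\begin{proposition}\label{prpStar}
Let $1<p<5$. Every set of the form \eqref{shape} is equal to $\I$ for a star graph with a real vertex condition such that $l_H<0$.
\end{proposition}

\begin{proof}
On a star graph, the change $u\mapsto\lambda u(\lambda^{q-2}\cdot)$, $\Lambda_v\mapsto\lambda^{q-2}\Lambda_v$ multiplies energies by $\lambda^q$ and squared masses by $\lambda^{4-q}$. So it suffices to obtain a dilate of the given set. Put $A_j=a_j^2$ and $B_j=b_j^2$.

\step1{A limiting problem}
For $f,m>0$, let
\[
\Theta(f,m)=\min\{E_+(w)\mid w(0)=f,\ \|w\|_2^2\le m\},
\]
and let $\omega(f,m)$ be the least $\omega\ge0$ with $M_\omega(f)\le m$. We have $\Theta(f,m)\ge T_\omega(f)-\omega m/2$ for all $\omega\ge0$, with equality at $\omega(f,m)$. So $\Theta$ is continuous and $\partial_m\Theta=-\omega(f,m)/2$.

Define $f_1^0<\dots<f_n^0$ by $M_0(f_j^0)=B_j$. Choose $t_1^0=0$ and $t_2^0,\dots,t_n^0$ so that the functions $\theta_j=\Theta(f_j^0,\cdot)-t_j^0$ satisfy $\theta_j(A_j)=\theta_{j-1}(A_j)$. For $m<B_j$ we have $\omega(f_j^0,m)>\omega(f_{j-1}^0,m)$. Hence $\theta_j>\theta_{j-1}$ on $(0,A_j)$, and
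\begin{equation}\label{order}
\theta_l(A_j)>\theta_j(A_j)\qquad\text{for }2\le j<l\le n.
\end{equation}

\step2{The graph}
Let $N$ be a large even integer and $\eta=N^{1-q/2}$. All asymptotic statements refer to $N\to\infty$, so that $\eta\to0$. The construction depends on numbers $f_j$ close to $f_j^0$ and $t_j\in[t_j^0-1,t_j^0+1]$. We parametrize $L_v$ by $\alpha=(\alpha_{\pm1},\dots,\alpha_{\pm n})\in\C^{2n}$ as follows.
\begin{itemize}
\item The core has one half-line for each $n$-tuple $g=(g_1,\dots,g_n)$ of fifth roots of unity. Its vertex value is $z_g=\sum_{1\le|j|\le n}g_j\alpha_j$, where $g_{-j}=\bar g_j$.
\item For $1\le j\le n$, reservoir $j$ has $N/2$ half-lines with vertex value $f_j(\alpha_j+\alpha_{-j})/\sqrt N$, and $N/2$ half-lines with vertex value $if_j(\alpha_j-\alpha_{-j})/\sqrt N$.
\end{itemize}
With $t_{-j}=t_j$, we set
\[
\Lambda_v=-\sum_{1\le|j|\le n}(5^nqc_1+2\eta t_j)|\alpha_j|^2.
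\]
Complex conjugation acts by $\alpha_j\mapsto\bar\alpha_{-j}$, so this condition is real. We call $\eta\|u\|_2^2$ the \textit{reduced mass} of $u$.

By orthogonality of characters, $\sum_g|z_g|^2=5^n|\alpha|^2$. Define
\[
G_\omega(\alpha)=\sum_g\Big(T_\omega(z_g)-\frac{qc_1}2|z_g|^2\Big).
\]
Then $G_0=\sum_g\psi(|z_g|^2)$, where $\psi(s)=c_1(s^{q/2}-qs/2)$ has its only minimum at $s=1$. So $G_0\ge G_*:=5^n\psi(1)$, with equality exactly when $|z_g|=1$ for all $g$. Note that $G_*<0$.

In $|z_g|^2=\sum\alpha_j\bar\alpha_lg_j\bar g_l$, the character $g_j\bar g_l$ with $j\ne l$ is nontrivial and arises only from the pairs $(j,l)$ and $(-l,-j)$. If $|z_g|$ is constant, we therefore have $\alpha_j\bar\alpha_{-j}=0$, and $\alpha_j\bar\alpha_l+\alpha_{-l}\bar\alpha_{-j}=0$ for $l\ne\pm j$. So at most one coordinate of $\alpha$ is nonzero. The minimizers of $G_0$ are thus the circles $S^1e_j$, where $(e_j)$ is the standard basis. Since $E(u)\ge G_0(\alpha)-C\eta|\alpha|^2$,
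\begin{equation}\label{wells}
E(u)\le G_*+O(\eta)\quad\Longrightarrow\quad\operatorname{dist}\Big(\alpha,\bigcup_jS^1e_j\Big)=o(1).
\end{equation}

\step3{Tuning the branches}
Let $\D_j=\{u\in\D\mid\alpha\in\C e_j\}$. Since $\D_{-j}$ is the conjugate of $\D_j$, we consider only $j\ge1$. Let $\sigma_j(m)$ be the minimum of $E$ over the functions of $\D_j$ with reduced mass at most $m$.

The space $\D_j$ is the form domain of a vertex condition with a one-dimensional vertex space and a negative eigenvalue. The forms $A_e$ of Lemma \ref{lemTree} are then proportional, so Lemma \ref{lemThreshold} applies to $\D_j$. By \eqref{tail}, the minimizers of $E$ on $\D_j$ have $|\alpha_j|=r$ and reduced mass $c_2(5^n\eta+f_j^{4-q})r^{4-q}$, where
\[
(5^n+\eta f_j^q)\,r^{q-2}=5^n+\frac{2\eta t_j}{qc_1}.
\]
By the implicit function theorem at $\eta=0$, we can choose $f_j=f_j^0+o(1)$, continuously in $t_j$, so that this reduced mass is exactly $B_j$. Then $\D_j$ has ground states exactly for $0<m\le B_j$. The function $\sigma_j$ is strictly decreasing on $(0,B_j]$, and is equal to a constant $s_j$ on $[B_j,\infty)$.

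For fixed $m>0$, uniformly in $t_j$,
\begin{equation}\label{limit}
\sigma_j(m)=G_*+\eta\big(\Theta(f_j^0,m)-t_j\big)+o(\eta).
\end{equation}
To see this, note that $N$ copies of $N^{-1/2}w(N^{1-q/2}\cdot)$ have total energy $\eta E_+(w)$ and reduced mass $\|w\|_2^2$. For the upper bound, take $\alpha=e_j$ and the solutions of frequency zero on the core, whose reduced mass is $O(\eta)$. On reservoir $j$ use the minimizer for $\Theta(f_j,m-O(\eta))$, and take zero on the other reservoirs. For the lower bound, remove the constant phases in reservoir $j$ and average its components. By convexity,
\[
E(u)\ge G_*-\eta t_j|\alpha_j|^2+\eta\,\Theta(f_j|\alpha_j|,m),
\]
and $|\alpha_j|=1+o(1)$ for a minimizer, by \eqref{wells}.

The number $\sigma_j(m)$ depends continuously on $t_j$, and not on the other $t_l$. Take $t_1=0$. By \eqref{limit} and the intermediate value theorem, we can successively choose $t_j=t_j^0+o(1)$ so that $\sigma_j(A_j)=\sigma_{j-1}(A_j)$. Together with \eqref{order}, this gives, for large $N$,
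\begin{equation}\label{tuned}
\sigma_j(A_j)=s_{j-1}\ge s_j\quad(2\le j\le n),\qquad
\sigma_l(A_j)>s_{j-1}\quad(2\le j<l\le n).
\end{equation}

\step4{Relaxed minimizers lie on the branches}
Let $u\ne0$ solve \eqref{nls} with $\omega\ge0$. Then $\alpha\ne0$, and the vertex condition says that $\alpha$ is a critical point of
\[
\Xi_\omega(\alpha)=G_\omega(\alpha)+R_\omega(\alpha)-\eta\sum_jt_j|\alpha_j|^2,
\]
where $R_\omega$ is the sum of $T_\omega$ over the vertex values of the reservoirs.

If $\omega=0$, differentiating in the direction $\alpha$ gives $|\alpha|^2\le C|\alpha|^q$. So $|\alpha|$ is bounded below independently of $N$. By \eqref{tail} on the reservoirs, the reduced mass of $u$ is then at least some $m_0\in(0,B_1)$ independent of $N$. By Lemma \ref{lemRelax}, ground states exist for all reduced masses $m\le m_0$.

Now let $u$ be a relaxed minimizer for a reduced mass $m\ge m_0$. The following estimates are uniform in $m$. We have $E(u)\le\sigma_1(m_0)=G_*+O(\eta)$. By \eqref{wells}, after a change of phase, $\alpha=e_j+o(1)$ for some $j$. Moreover, $\omega=o(1)$. Indeed, if $\omega>0$, the bounds $M_\omega\le M_0$ on the core and $M_\omega(z)\le|z|^2/(2\sqrt\omega)$ on the reservoirs give
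\[
m_0/\eta\le\|u\|_2^2\le C+C\omega^{-1/2}.
\]

Write $\alpha=\alpha_je_j+\alpha'$ with $\alpha'\perp e_j$. At $\alpha'=0$ all $|z_g|$ are equal, so the gradient of $G_\omega$ in $\alpha'$ vanishes there, by orthogonality of characters. The second derivative of $G_0$ at $e_j$ in the direction $\alpha'$ is
\[
\psi''(1)\sum_g\Big(2\re\sum_{l\ne j}\bar g_jg_l\alpha_l\Big)^2=2\cdot5^n\psi''(1)|\alpha'|^2,
\]
because $\bar g_j^2g_lg_{l'}$ is a nontrivial character when $l,l'\ne j$. The Hessian of $G_\omega$ is continuous in $(\alpha,\omega)$ near $(e_j,0)$. Hence $dG_\omega(\alpha)\alpha'\ge c|\alpha'|^2$.

For fixed $\alpha_j$, the function $R_\omega$ is convex and even in $\alpha'$, so $dR_\omega(\alpha)\alpha'\ge0$. Thus
\[
0=d\Xi_\omega(\alpha)\alpha'\ge(c-C\eta)|\alpha'|^2.
\]
For large $N$ we conclude that $\alpha'=0$, that is, $u\in\D_j$.

\step5{Conclusion}
Fix $N$ large, and set $A_1=m_0$ and $A_{n+1}=\infty$. Let $u$ be a relaxed minimizer for a reduced mass $m\ge m_0$. Up to conjugation, $u\in\D_l$ for some $l\ge1$, and $E(u)=\sigma_l(m)=\min_{l'}\sigma_{l'}(m)$.

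Suppose that $B_j<m<A_{j+1}$. By \eqref{tuned} and the strict monotonicity of $\sigma_{j+1}$, we have $\sigma_{l'}(m)>s_j=\sigma_j(m)$ for all $l'>j$. Hence $l\le j$, and $u$ has reduced mass $B_l<m$. So there is no ground state.

Suppose that $A_j\le m\le B_j$. If $u$ has reduced mass $m$, it is a ground state. Otherwise it minimizes $E$ on $\D_l$ by Lemma \ref{lemThreshold}, so $B_l<m$ and $l<j$. Then
\[
E(u)=s_l\ge s_{j-1}=\sigma_j(A_j)\ge\sigma_j(m).
\]
In this case the ground state of $\D_j$ with reduced mass $m$ is a ground state of the full problem.

Thus $\I$ is the given set multiplied by $\eta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGeneral}]
The first assertion is Proposition \ref{prpFinite}. For $p<5$, combining it with Proposition \ref{prpEnds} gives \eqref{shape}, and the converse is Proposition \ref{prpStar}.

For $p\ge5$, \eqref{tail} shows that a minimizer on $\W$ lies in $\D$ if and only if it vanishes on all half-lines. So the alternative follows from Proposition \ref{prpEnds}. The first case occurs for the energy \eqref{ident} with $\kappa=0$, which is minimized by $u_0$. The second occurs on every star graph with $l_H<0$.
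\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} R. Adami, I. Gallo and D. Spitzkopf, \emph{Ground states for the NLS on non-compact graphs with an attractive potential}, Netw. Heterog. Media 20 (2025), 324--344.

\bibitem{BBDT} D. Barbera, F. Boni, S. Dovetta and L. Tentarelli, \emph{Normalized solutions of one-dimensional defocusing NLS equations with nonlinear point interactions}, arXiv:2503.21700.

\bibitem{Bar} A. Barvinok, \emph{Problems of distance geometry and convex properties of quadratic maps}, Discrete Comput. Geom. 13 (1995), 189--202.

\bibitem{BBL} R. Benguria, H. Brezis and E. H. Lieb, \emph{The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules}, Comm. Math. Phys. 79 (1981), 167--180.

\bibitem{BK} G. Berkolaiko and P. Kuchment, \emph{Introduction to quantum graphs}, Math. Surveys Monogr. 186, Amer. Math. Soc., 2013.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

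\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{DGS} \'E. Durand-Simonnet, D. Galant and B. Shakarov, \emph{On the defocusing stationary nonlinear Schr\"odinger equation on metric graphs}, arXiv:2603.05797.

\bibitem{DS} \'E. Durand-Simonnet and B. Shakarov, \emph{Ground states for the defocusing nonlinear Schr\"odinger equation on non-compact metric graphs}, Comm. Pure Appl. Anal. (2026); arXiv:2502.18014.

\bibitem{FOR} N. Fukaya, Y. Osada and M. Rastrelli, \emph{Standing waves for defocusing nonlinear Schr\"odinger equations with point interaction}, arXiv:2605.06038.

\bibitem{HZ} Y. Huang and S. Zhang, \emph{Complex matrix decomposition and quadratic programming}, Math. Oper. Res. 32 (2007), 758--768.

\bibitem{KNP} A. Kairzhan, D. Noja and D. E. Pelinovsky, \emph{Standing waves on quantum graphs}, J. Phys. A 55 (2022), 243001.

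\bibitem{KRS} T. Kaiser, J.-P. Rolin and P. Speissegger, \emph{Transition maps at non-resonant hyperbolic singularities are o-minimal}, J. Reine Angew. Math. 636 (2009), 1--45; arXiv:math/0612745.

\bibitem{KO} M. Kaminaga and M. Ohta, \emph{Stability of standing waves for nonlinear Schr\"odinger equation with attractive delta potential and repulsive nonlinearity}, Saitama Math. J. 26 (2009), 39--48.

\bibitem{Pat} G. Pataki, \emph{On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res. 23 (1998), 339--358.

\bibitem{Sei} R. Seiringer, \emph{Gross--Pitaevskii theory of the rotating Bose gas}, Comm. Math. Phys. 229 (2002), 491--509.

\end{thebibliography}

\end{document}
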